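\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\mh}{\mathsf{MinHLT}}
\newcommand{\FPT}{\mathsf{FPT}}
\newcommand{\Wone}{\mathsf{W[1]}}
\newcommand{\MinH}{\textnormal{\textsc{MinHLT}}\xspace}
\newcommand{\Dual}{\textnormal{\textsc{DualMinHLT}}\xspace}
\newcommand{\Place}{\mathrm{Place}}
\newcommand{\Split}{\mathrm{Split}}
\newcommand{\Build}{\mathrm{Build}}

\title{Bounded Height Depth-first Search Trees:\\
Polynomial Space and a Tight Time Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

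\begin{document}
\maketitle

\begin{abstract}
Jaffke, de Lima, Nadara, and Sam (2025) showed that a DFS tree of height at
most $k$ in an $n$-vertex graph can be found in $2^{\Oh(k\log k)}\cdot n$ time
if one exists. Their algorithm needs space exponential in $k$, and they asked
whether this can be avoided. We give a deterministic algorithm with the same
time bound that uses only $\Oh(kn)$ space. We also show that the dependence on
$k$ is optimal unless $\FPT=\Wone$: in $2^{o(k\log k)}\cdot n^{\Oh(1)}$ time
one cannot even distinguish minimum height at most $k$ from minimum height
greater than $k^2/16$. We add two smaller results. Deciding whether there is a
DFS tree of height at most $n-k$ is $\Wone$-hard, as conjectured by Jaffke et
al. Finally, if exponential space is allowed, a DFS tree of height at most $k$
can be found in $k^{\Oh(\tw)}\cdot n$ time on graphs of treewidth $\tw$.
\end{abstract}

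\section{Introduction}

A main reason to work with treedepth rather than treewidth is that it saves
memory. Given a treedepth decomposition of height $k$, many problems can be
solved in $2^{\Oh(k)}\cdot n^{\Oh(1)}$ time and polynomial
space~\cite{FY,HK,Kratsch,PW}. To benefit from such algorithms, one also has to
find the decomposition in polynomial space. Nadara, Pilipczuk, and
Smulewicz~\cite{NPS} showed how to find an optimal one in
$2^{\Oh(k^2)}\cdot n^{\Oh(1)}$ time, matching the dependence on $k$ of the
exponential-space algorithm of Reidl, Rossmanith, S\'anchez Villaamil, and
Sikdar~\cite{Reidl}.

The depth-first search (DFS) trees of a connected graph $G$, also called its
\emph{lineal topologies}, are the treedepth decompositions that use only edges
of $G$. We write $\mh(G)$ for the least height of a DFS tree of $G$, and study
the following problem.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
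\textsc{Minimum Height Lineal Topology} (\MinH)\\[3pt]
\begin{tabular}{@{}ll}
\emph{Input:} & A connected graph $G$ and a positive integer $k$.\\
\emph{Question:} & Is $\mh(G)\le k$?
\end{tabular}
\end{minipage}}
\end{center}

The main theorem of Jaffke, de Lima, Nadara, and Sam~\cite{JLNS} states that
\MinH can be solved in $2^{\Oh(k\log k)}\cdot n$ time. To our knowledge this is
the best algorithm so far. It stores tables of size $2^{\Oh(k\log k)}$, and its
authors raise the question of a polynomial-space counterpart along the lines
of~\cite{NPS}. Our main result provides one, by a different method. It is
deterministic, and it keeps both the dependence on $k$ and the linear
dependence on $n$.

\begin{theorem}\label{thm:space}
\MinH can be solved deterministically in $2^{\Oh(k\log k)}\cdot n$ time and
$\Oh(kn)$ space. On a yes-instance, the algorithm outputs a DFS tree of height
at most $k$.
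\end{theorem}

Note that the adjacency lists of a yes-instance can already take $\Omega(kn)$
space. It is natural to hope that the time can be improved as well, to
$2^{\Oh(k)}\cdot n^{\Oh(1)}$. Our second result rules this out under either of
two assumptions, even with unlimited space and an approximation ratio linear
in~$k$.

\begin{theorem}\label{thm:lower}
Suppose that some algorithm, given a connected $n$-vertex graph $G$ and
$k\ge16$, runs in $2^{o(k\log k)}\cdot n^{\Oh(1)}$ time, accepts if
$\mh(G)\le k$, and rejects if $\mh(G)>k^2/16$. Then both of the following hold.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $\FPT=\Wone$.
\item For every fixed $c$, satisfiability of CNF formulas with $N$ variables
and at most $N^c$ clauses of arbitrary width can be decided in $2^{o(N)}$ time.
\end{enumerate}
\end{theorem}

At the other end of the range of heights lies \Dual, which asks whether
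$\mh(G)\le n-k$ and is parameterized by $k$. A short reduction confirms
Conjecture~2 of~\cite{JLNS}.

\begin{theorem}\label{thm:dual}
\Dual is $\Wone$-hard, even on complements of bipartite graphs.
\end{theorem}

Finally, we record a refinement of the time bound of~\cite{JLNS}, which is
single-exponential in $k$ whenever the treewidth $\tw(G)$ is $\Oh(k/\log k)$.

\begin{theorem}\label{thm:tw}
For $k\ge2$, \MinH can be solved in $k^{\Oh(\min\{k,\tw(G)\})}\cdot n$ time.
\end{theorem}

\subparagraph*{Related work.}
NP-hardness of \MinH and the first results on its polynomial-time
inapproximability are due to Fellows, Friesen, and Langston~\cite{FFL}. Sam,
Fellows, Rosamond, and Golovach~\cite{SFRG} derived its fixed-parameter
tractability from Courcelle's theorem. The treedepth algorithm of~\cite{NPS} is
based on inclusion--exclusion; it has a randomized version with
$2^{\Oh(k^2)}\cdot n$ time and $k^{\Oh(1)}\cdot n$ space.

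Lower bounds excluding $2^{o(k\log k)}$ were developed by Lokshtanov, Marx, and
Saurabh~\cite{LMS} under the Exponential Time Hypothesis, and we borrow their
idea of storing information in permutations. We avoid that hypothesis, since
subexponential algorithms for satisfiability with clauses of bounded width have
recently been announced; see~\cite{KPSXZ} for an account. Basing running-time
lower bounds on separations such as $\FPT\neq\Wone$ is an established idea, see
Cai and Juedes~\cite{CJ}, Molter~\cite{Molter}, and~\cite{KPSXZ}.

\subparagraph*{Overview and methods.}
Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. We build a gadget that
is cheap to search from one entrance and quadratically more expensive from
another, and use it to prescribe the order in which a DFS meets the vertices of
a clique. Section~\ref{sec:dual} proves Theorem~\ref{thm:dual}.

Section~\ref{sec:space} proves Theorem~\ref{thm:space}. We use the partial
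solutions of~\cite{Reidl,JLNS}, and the key observation of~\cite{JLNS} that
each unlabeled stretch of a partial DFS tree is filled from a single side of a
separator. There are two new ingredients. The first is a recursion without
memoization that distributes these stretches among components. A subproblem is
repeated often only if it has lost many stretches, and the total loss along a
branch is $\Oh(k)$. The second is a relaxation of DFS trees that is inherited
by pieces with a small boundary. It permits iterative compression
(cf.~\cite{RSV,NPS}), although $\mh$ is not monotone under taking subgraphs. In
Section~\ref{sec:tw} we deduce Theorem~\ref{thm:tw} from the same recurrences.

\section{Preliminaries}

Graphs are finite, simple, and undirected. The input graph $G$ is connected and
has $n\ge2$ vertices and $m$ edges. For $U\subseteq V(G)$, let $N(U)$ be the
set of vertices outside $U$ with a neighbor in $U$, and let
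$\|U\|=|U|+\sum_{v\in U}\deg_G(v)$. Logarithms are binary. Space is measured in
words of $\Oh(\log n)$ bits. As is usual in statements about $\FPT$, a bound
$o(k\log k)$ means $k\log k/\sigma(k)$ for a computable, nondecreasing, and
unbounded function $\sigma\ge1$.

In a rooted forest, every node is an ancestor and a descendant of itself. Two
nodes are \emph{comparable} if one is an ancestor of the other. The \emph{root
path} of a node consists of its ancestors, and its \emph{depth} is their
number. The \emph{height} of the forest is the largest depth. A \emph{rooted
subtree} consists of a node and all its descendants. It \emph{hangs from} the
parent of that node.

\paragraph*{Treedepth decompositions.}
A \emph{treedepth decomposition} of a graph is a rooted forest on its vertex
set in which adjacent vertices are comparable. We use two standard
facts~\cite{NO}.
\begin{enumerate}[label=(F\arabic*),nosep]
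\item In a treedepth decomposition, every vertex set that induces a connected
subgraph has a member that is an ancestor of all its members.
\item If $G$ has a treedepth decomposition of height at most $k$, then $m<kn$,
$\tw(G)<k$, and $G$ has no path on $2^k$ vertices.
\end{enumerate}

\paragraph*{DFS trees.}
A \emph{DFS tree} of $G$ is a rooted spanning tree of $G$ that is a treedepth
decomposition of $G$.

\begin{observation}\label{obs:hang}
Let $T$ be a DFS tree of $G$, let $Z$ be a nonempty union of root paths of $T$,
and let $C$ be a component of $G-Z$. Then $C$ is the vertex set of a rooted
subtree of $T$. This subtree is a DFS tree of $G[C]$, and it hangs from a
vertex of $N(C)$ that is a descendant of all vertices of $N(C)$.
\end{observation}
\begin{proof}
The components of $T-Z$ are rooted subtrees. Each is connected in $G$, and
vertices in different ones are incomparable, hence nonadjacent. So they are the
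components of $G-Z$. A vertex of $N(C)$ lies outside the subtree on $C$ and is
comparable to one of its vertices. It is therefore a proper ancestor of the
root of that subtree.
\end{proof}

\paragraph*{Tree decompositions.}
These are needed only in Section~\ref{sec:tw}. We use \emph{nice} tree
decompositions as in~\cite[Chapter~7]{book}: the root and the leaves have empty
bags, and every node that is not a leaf is an introduce, forget, or join node.

\section{\MinH is hard to approximate in $2^{o(k\log k)}$ time}\label{sec:lower}

The goal of this section is Theorem~\ref{thm:lower}. We begin with the gadget.

\begin{lemma}\label{lem:gadget}
For every $K\ge2$ one can construct in $2^{\Oh(K)}$ time a connected graph $B$
with two distinguished vertices, its \emph{front} and its \emph{back}, such
that some DFS tree of $B$ rooted at the front has height at most $3K$, and
every DFS tree of $B$ rooted at the back has height greater than $K^2$.
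\end{lemma}
\begin{proof}
Let $B_0$ be a single vertex, which is both its front and its back. To obtain
$B_i$, take a path $p_0p_1\dots p_K$ and two copies of $B_{i-1}$. Join the
front of each copy to $p_1$ and the back of each copy to $p_0$. The front of
$B_i$ is $p_0$ and its back is $p_K$. We show by induction that $B_i$ has a DFS
tree of height at most $K+2i$ rooted at the front, and that all its DFS trees
rooted at the back have height greater than $iK$. Then $B=B_K$ is as required.
Both claims hold for $i=0$.

For the first claim, root the path at $p_0$ and hang the inductively given
trees of both copies from $p_1$. This is a DFS tree of height at most
$\max\{K+1,\,2+K+2(i-1)\}=K+2i$.

For the second claim, consider a DFS tree rooted at $p_K$. The root path $Z$ of
$p_0$ begins with $p_K,\dots,p_1$ and meets at most one copy of $B_{i-1}$. A
copy that it avoids is a component of $B_i-Z$ with neighborhood $\{p_0,p_1\}$.
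By Observation~\ref{obs:hang}, this copy hangs from $p_0$, so its subtree is
rooted at its back. Hence the height exceeds $K+1+(i-1)K$.
\end{proof}

Both parts of Theorem~\ref{thm:lower} go through the following problem.

\begin{definition}
A \emph{permutation system} $I$ consists of an integer $r\ge2$ and a rooted
tree $R$, each of whose nodes is a \emph{variable} or a \emph{constraint}. The
possible values of a variable are the permutations of $\{1,\dots,r\}$. Each
constraint $t$ has
\begin{itemize}[nosep]
\item a \emph{scope}, which is a nonempty set of pairwise comparable variables
that are descendants of $t$, and
\item a nonempty list of \emph{terms}, each of which assigns values to some
variables of the scope.
\end{itemize}
The system is \emph{satisfiable} if some assignment of values to all variables
extends at least one term of every constraint. Give weight $r+1$ to each
variable and weight $2$ to each constraint. The \emph{cost} of $I$ is the
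largest weight of a root path of $R$. We write $|I|$ for the length of the
description of $I$.
\end{definition}

\begin{lemma}\label{lem:reduction}
Given $K\ge4$ and a permutation system $I$ of cost at most $K-2$, one can
construct in $2^{\Oh(K)}\cdot|I|^{\Oh(1)}$ time a connected graph $G$ such that
$\mh(G)\le4K$ if $I$ is satisfiable, and $\mh(G)>K^2$ otherwise.
\end{lemma}
\begin{proof}
We first construct a graph $G'$. Take a vertex $g$, and for every node $t$ of
$R$ a vertex $g_t$, its \emph{gate}, and a vertex set $L_t$, its \emph{layer}.
The layer of a variable $v$ is a clique $\{x_{v,1},\dots,x_{v,r}\}$. The layer
of a constraint is an independent set whose vertices are its terms. Let $g_t^-$
be the gate of the parent of $t$, or $g$ if $t$ is the root. Join all vertices
of $L_t$ to $g_t^-$ and to $g_t$.

A \emph{link from $x$ to $y$} consists of three new copies of the graph $B$ of
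Lemma~\ref{lem:gadget}, each with its back joined to $x$ and its front joined
to $y$. In a link \emph{controlled by} a vertex $s$, the three fronts are also
joined to $s$.

For a constraint $t$, let $W_t$ be the union of the sets $L_v\cup\{g_v\}$ over
all variables $v$ that are descendants of $t$. Let $z_t\in W_t$ be the gate of
the deepest variable in its scope. For every constraint $t$ we add:
\begin{enumerate}[label=(\arabic*),nosep]
\item an edge from every term $s\in L_t$ to $z_t$;
\item an uncontrolled link from $g_t$ to $w$, for every $w\in W_t$;
\item a link from $x_{v,\pi(j)}$ to $x_{v,\pi(j+1)}$ controlled by $s$,
whenever a term $s\in L_t$ assigns the value $\pi$ to the variable $v$ and
$1\le j<r$.
\end{enumerate}
This completes $G'$. The graph $G$ consists of two copies of $G'$ that share
the vertex $g$.

\medskip\noindent\emph{Suppose that $I$ is satisfiable.}
It suffices to find a DFS tree of $G'$ of height at most $4K$ rooted at $g$.
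Fix a satisfying assignment $(\pi_v)$, and for each constraint $t$ choose a
term $s_t$ that it extends. Start with the tree rooted at $g$ formed by the
paths $g_t^-s_tg_t$ for all constraints $t$ and
$g_v^-x_{v,\pi_v(1)}\dots x_{v,\pi_v(r)}g_v$ for all variables $v$. Its height
is at most $K-1$. Make every unchosen term of a constraint $t$ a child of
$z_t$. In every copy of $B$, take a DFS tree of height at most $3K$ rooted at
the front. If the link of this copy is controlled by an unchosen term, hang the
tree from that term. Otherwise hang it from $y$, where the link goes from $x$
to $y$. We obtain a spanning tree of height at most $4K$.

We check that adjacent vertices are comparable. This is clear for the edges
within $\{g_v^-,g_v\}\cup L_v$ for a variable $v$. For a constraint $t$, the
root path of $z_t$ contains $g_t^-$, $s_t$, $g_t$, and the layers of all
variables in the scope. This takes care of the edges between terms and gates,
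and of the links controlled by unchosen terms. For every other link from $x$ to
$y$, the vertex $x$ and the controlling term, if any, are ancestors of $y$.

\medskip\noindent\emph{Suppose that $G$ has a DFS tree of height at most $K^2$.}
Take a copy of $G'$ such that $G'-g$ does not contain the root. The root path
of any vertex of this copy enters it at $g$ and then stays in it. So $G'$ has a
DFS tree $T$ of height at most $K^2$ rooted at $g$. We claim the following.
\begin{quote}
$(\ast)$ If a link from $x$ to $y$ is uncontrolled, or is controlled by a
proper ancestor $s$ of both $x$ and $y$ in $T$, then $x$ is an ancestor of $y$
in $T$.
\end{quote}
Let $Z$ be the union of the root paths of $x$ and $y$. A copy of $B$ in the
link that meets $Z$ contains a vertex of $Z$ whose parent is $x$, $y$, or $s$.
There are at most two such vertices in $Z$. Indeed, if $x$ and $y$ are
incomparable, then they have no children in $Z$ and $s$ has at most two.
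Otherwise $Z$ is a root path that ends in $x$ or in $y$. So one of the three
copies avoids $Z$. As all its neighbors are in $Z$, it is a component of
$G'-Z$. By Observation~\ref{obs:hang} it hangs from a neighbor that is a
descendant of both $x$ and $y$. This neighbor is not $s$. It is not $x$ either,
since then the subtree would be rooted at the back and have height greater than
$K^2$. So it is $y$, which proves~$(\ast)$.

For each variable $v$, the vertices of the clique $L_v$ are pairwise comparable
in $T$. Let $\pi_v$ list their indices from top to bottom. We show that this
assignment extends a term of every constraint $t$.

Let $V_t$ consist of the gates and layers of all descendants of $t$ in $R$,
including $t$, and the vertices of all links added for the constraints among
them. Every edge that leaves $V_t$ has its inner end in $L_t\cup W_t$. For the
edges present before steps (1)--(3), this holds because only those between
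$L_t$ and $g_t^-$ leave $V_t$. An edge added for a constraint $t'$ has both
ends in the union of $L_{t'}$, $\{g_{t'}\}$, $W_{t'}$, and the links of $t'$.
If $t'$ is a descendant of $t$, this union lies in $V_t$. Otherwise it meets
$V_t$ only in $W_{t'}\cap V_t\subseteq W_t$.

By $(\ast)$ and (2), the gate $g_t$ is a proper ancestor of all vertices of
$W_t$. Hence its root path avoids $W_t$. This path starts outside $V_t$ and
ends inside, so it contains a term $s\in L_t$. Then $s$ is a proper ancestor of
all of $W_t$, so $(\ast)$ applies to every link controlled by $s$. By (3),
whenever $s$ assigns $\pi$ to $v$, we have $\pi_v=\pi$.
\end{proof}

It remains to encode cliques and formulas as permutation systems of small cost.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let the algorithm run in $2^{k\log k/\sigma(k)}\cdot n^{\Oh(1)}$ time. We may
assume that $\sigma(k)\le\log k$ for $k\ge2$. Run it with $k=4K$ on the graph
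of Lemma~\ref{lem:reduction}. Since $k^2/16=K^2$, this decides satisfiability
of a system $I$ of cost at most $K-2$ in time
\begin{equation}\label{eq:time}
2^{\Oh(K\log K/\sigma(K))}\cdot|I|^{\Oh(1)}.
\end{equation}

(a) We solve the $\Wone$-complete problem \textsc{Clique}. Let $H$ be a graph
with $N$ vertices and at least one edge, and let $c\ge2$ be the requested
clique size. Let $r$ be least with $r!\ge N$, so that $r\log r=\Oh(\log N)$. If
$\sigma(r)<c$, then $N$ is bounded by a computable function of $c$ and we use
brute force. So assume $c\le\sigma(r)\le r$.

Identify the vertices of $H$ with distinct permutations. Let $R$ be a path that
starts with one constraint for each pair $1\le i<j\le c$ and continues with
variables $v_1,\dots,v_c$. The constraint for $i<j$ has the term
$(v_i,v_j)=(a,b)$ for each ordered pair $(a,b)$ of adjacent vertices of $H$.
This system has size $N^{\Oh(1)}$, and it is satisfiable if and only if $H$ has
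a clique of size $c$. Take $K=c(c-1)+c(r+1)+2$. Then $K\log K=\Oh(c\log N)$ and
$\sigma(K)\ge\sigma(r)\ge c$. So \eqref{eq:time} is $N^{\Oh(1)}$, with an
exponent independent of $c$.

(b) We may assume that $c$ is a positive integer, that $N$ is large, and that
the formula has at least one clause and no empty clause. Put
$r=\lceil\sqrt N\rceil$. Split the Boolean variables into
$b=\Oh(\sqrt N/\log N)$ groups of size at most $\log(r!)$. For each group, fix
a surjection from the permutations onto its truth assignments.

Take the complete $r$-ary tree of height $2c+1$. It has at least $N^c$ leaves,
so we can label each leaf by a clause in such a way that every clause occurs.
Give each node $q$ its own variables $v_{q,1},\dots,v_{q,b}$, one for each
group. Give each inner node $q$ the $rb$ constraints $v_{q,i}=v_{q',i}$, where
$q'$ is a child of $q$ and $1\le i\le b$. Each of them has $r!$ terms. Give
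each leaf $q$ one constraint, whose terms are all assignments $v_{q,i}=\pi$ to
a single variable that make a literal of its clause true. To obtain $R$,
replace each node by a path that lists first its constraints and then its
variables, and hang this path from the last node of the path of its parent.

Every scope is as required. The equality constraints force all nodes to carry
the same values, so the system is satisfiable if and only if the formula is.
Its size is $2^{\Oh(\sqrt N\log N)}$ and its cost is at most
$(2c+1)(2rb+(r+1)b)=\Oh(N/\log N)$. We may thus take $K=\Theta(N/\log N)$, and
\eqref{eq:time} becomes $2^{o(N)}$.
\end{proof}

\section{\Dual is $\Wone$-hard}\label{sec:dual}

We reduce from \textsc{Biclique}.

\begin{theorem}[Lin~\cite{Lin}]
It is $\Wone$-hard, parameterized by $k$, to decide whether a bipartite graph
contains $K_{k,k}$ as a subgraph.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
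Let $H$ be bipartite with sides $X$ and $Y$, and let $k\ge1$. Add two isolated
vertices $u_1,u_2$ to $H$. Let $G$ be the complement of the resulting graph,
and let $n=|V(G)|$.

Suppose that $X'\subseteq X$ and $Y'\subseteq Y$ form a $K_{k,k}$ in $H$. Take
a path of $G$ that visits $X\setminus X'$, $u_1$, $Y\setminus Y'$, and $u_2$ in
this order, and root it at its first vertex. From $u_2$, hang a path on $X'$
and a path on $Y'$. As $G$ has no edge between $X'$ and $Y'$, this is a DFS
tree, and its height is $n-k$.

Conversely, let $T$ be a DFS tree of $G$ of height at most $n-k$. Its leaves
are pairwise nonadjacent and $G$ is covered by two cliques, so $T$ has at most
two leaves. It has exactly two, since its height is less than $n$. Thus $T$
consists of a root path from whose end two paths $P_1$ and $P_2$ hang, and its
height is $n-\min\{|V(P_1)|,|V(P_2)|\}$. Both paths have at least $k$ vertices,
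and $G$ has no edge between them. So they avoid $u_1,u_2$ and give a $K_{k,k}$
in $H$.
\end{proof}

\section{A polynomial-space FPT-algorithm for \MinH}\label{sec:space}

We now prove Theorem~\ref{thm:space}. Fix $G$ and $k$, where we may assume
$k\le n$. The algorithm solves the following relaxed problem on larger and
larger parts of $G$.

\begin{definition}
A \emph{relaxed solution} for $C\subseteq V(G)$ is a rooted forest on
$C\cup N(C)$ of height at most $k$ such that every edge of $G$ with an end in
$C$ has comparable ends, and every vertex of $C$ that is not a root is adjacent
in $G$ to its parent.
\end{definition}

\begin{observation}\label{obs:relaxed}
If $\mh(G)\le k$, then every $C\subseteq V(G)$ has a relaxed solution. The
relaxed solutions for $V(G)$ are the DFS trees of $G$ of height at most $k$.
\end{observation}
\begin{proof}
Restrict the ancestor relation of a DFS tree to $C\cup N(C)$. Every vertex of
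$C$ keeps its parent, since that parent is one of its neighbors. This proves
the first statement. The second follows from (F1), as $G$ is connected.
\end{proof}

The core of the algorithm is the following compression step.

\begin{lemma}\label{lem:compress}
Suppose we are given a nonempty set $C\subseteq V(G)$, the set $N(C)$, and a
treedepth decomposition $F$ of $G[C]$. Let $d$ be the sum of $|N(C)|$ and the
height of $F$. In $(d+k)^{\Oh(d)}\cdot\|C\|$ time and $\Oh(d(|C|+k))$
additional space, we can decide whether $C$ has a relaxed solution and, if so,
compute the depths of the vertices of $C$ in one such solution.
\end{lemma}

We first derive Theorem~\ref{thm:space} from Lemma~\ref{lem:compress} and prove
the lemma afterwards. To split the graph, we use a variant of the separator
step of Robertson and Seymour~\cite{RS}.

\begin{lemma}\label{lem:sep}
Let $C\subseteq V(G)$ be nonempty with $|N(C)|\le2k+2$. In
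$2^{\Oh(k)}\cdot\|C\|$ time and $\Oh(n+m)$ space, we can either conclude that
$\mh(G)>k$, or find $X\subseteq C$ with $|X|\le k$ such that
$|N(C')|\le2k+1$ for every component $C'$ of $G[C]-X$.
\end{lemma}
\begin{proof}
Let $S=N(C)$, and let $H$ be the graph on $C\cup S$ formed by the edges with an
end in $C$. Consider each partition $S=S_1\cup S_2$ with $|S_1|,|S_2|\le k+1$.
Using at most $k+1$ searches for an augmenting path, test whether some
$X'\subseteq V(H)$ of size at most $k$ meets all paths from $S_1$ to $S_2$ in
$H$. Here $X'$ may intersect $S$. If so, return $X=X'\cap C$. A component $C'$
of $G[C]-X$ cannot have neighbors in both $S_1\setminus X'$ and
$S_2\setminus X'$. Hence $N(C')\subseteq X'\cup S_i$ for some $i$, as required.

It remains to show that some test succeeds if $G$ has a DFS tree $T$ of height
at most $k$. If $|S|\le k+1$, take $S_2=\emptyset$. Otherwise let $S_1$ consist
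of the first $k+1$ vertices of $S$ in a preorder of $T$, and let $w$ be the
last of them. Every path from $S_1$ to $S_2$ has an edge $xy$ with $x\le w<y$
in this order. Then $x$ is an ancestor of $y$. The descendants of $x$ form an
interval, so $x$ is an ancestor of $w$ too. Thus the ancestors of $w$ that lie
in $H$ can serve as $X'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
Reject if $m\ge kn$. Compute an arbitrary DFS tree $T_0$ of $G$, and reject if
its height is at least $2^k$. Both rejections are correct by (F2).

The procedure $\Build(C)$ receives a set $C$ such that $G[C]$ is connected and
$|N(C)|\le2k+2$. It either rejects the whole instance or labels the vertices of
$C$ by their depths in a relaxed solution for $C$.
\begin{enumerate}
\item Apply Lemma~\ref{lem:sep}, and reject or obtain $X$. Let $a$ be the
vertex of $C$ of least depth in $T_0$, which is unique by (F1). Put
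$Q=X\cup\{a\}$.
\item Call $\Build(C')$ for every component $C'$ of $G[C]-Q$. Deleting $a$ adds
at most one neighbor to the bound of Lemma~\ref{lem:sep}, so $|N(C')|\le2k+2$.
\item Turn the labels of each $C'$ into a treedepth decomposition of $G[C']$.
To do so, make the vertex with the least label the root, delete it, and
continue in each component. By (F1), every connected subset of $C'$ has a
unique vertex with the least label. Hence labels strictly increase downwards,
and the height is at most $k$. This takes $\Oh(k\|C'\|)$ time.
\item Hang all these trees from the end of a rooted path on $Q$. The result is
a treedepth decomposition $F$ of $G[C]$ of height at most $2k+1$. Apply
Lemma~\ref{lem:compress}, with $d\le4k+3$. Reject if there is no relaxed
solution, and otherwise relabel $C$.
\end{enumerate}
By Lemma~\ref{lem:sep} and Observation~\ref{obs:relaxed}, all rejections are
correct. If $\Build(V(G))$ does not reject, it yields the depths in a DFS tree
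of height at most $k$. We recover this tree by noting that the parent of a
vertex of depth $i>1$ is its only neighbor of depth $i-1$.

Apart from its recursive calls, $\Build(C)$ takes $2^{\Oh(k\log k)}\cdot\|C\|$
time. The sets $C$ on one level of the recursion are disjoint, so their values
$\|C\|$ sum to at most $n+2m$. Since $a\in Q$, the least depth in $T_0$ of a
vertex of $C$ strictly increases from each level to the next. There are thus
fewer than $2^k$ levels, and the total time is $2^{\Oh(k\log k)}\cdot n$.

The labels are kept in one global array. Working arrays indexed by $V(G)$ are
allocated once and cleaned after each use. A call waiting in Step~2 stores only
$Q$, $N(C)$, and one vertex of each component $C'$, from which a graph search
recovers $C'$ when needed. At most $n$ calls are waiting. The components they
list are pairwise disjoint once we omit the one that each call is processing.
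So the waiting calls take $\Oh(kn)$ space in total, and the active call takes
$\Oh(kn)$ space as well.
\end{proof}

We turn to Lemma~\ref{lem:compress}. Fix a set $S\subseteq V(G)$, which will be
$N(C)$. In what follows, $A$ and $U$ are disjoint sets of vertices with
$S\subseteq A$ and $N(U)\subseteq A$. The vertices of $A$ have already been
given a position, and those of $U$ have not.

\begin{definition}
A \emph{sketch} on $A$ is a rooted forest $D$ of height at most $k$ whose nodes
are the vertices of $A$ and some unnamed \emph{blanks}, such that no blank is a
leaf. The components of $D-A$ are its \emph{gaps}. A \emph{state} on $A$ is a
pair $(D,Y)$, where $D$ is a sketch on $A$ and $Y$ is a set of its gaps. The
gaps in $Y$ and their blanks are \emph{open}, and the others are \emph{closed}.
\end{definition}

A sketch on $A$ has at most $k|A|$ nodes. It has at most $|A|$ gaps, because
every gap contains the parent of a vertex of $A$.

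\begin{definition}
A \emph{realization} of $(D,Y)$ by $U$ is a rooted forest obtained from $D$ by
writing distinct vertices of $U$ into all open blanks and adding the remaining
vertices of $U$ as new nodes. Every node of $D$ keeps its parent, the roots of
$D$ remain roots, and closed blanks remain blank. We require that
\begin{enumerate}[label=(R\arabic*),nosep]
\item the height is at most $k$;
\item every edge of $G$ with an end in $U$ has comparable ends;
\item every edge of the forest that has an end in $U$, and whose lower end is
not in $S$, is an edge of $G$.
\end{enumerate}
If there is a realization, we say that $U$ \emph{realizes} $(D,Y)$.
\end{definition}

In a realization, no forest edge joins $U$ to a closed blank. Indeed, an edge
of $D$ does not join two different gaps, and a new edge has its lower end in
$U$, so (R3) applies to it. We now give two recurrences, one for splitting $U$
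and one for moving a vertex from $U$ to $A$.

\begin{lemma}\label{lem:split}
Let $U$ be the disjoint union of sets $U_1,\dots,U_p$, $p\ge0$, with no edges
of $G$ between them. Then $U$ realizes $(D,Y)$ if and only if $Y$ is the
disjoint union of possibly empty sets $Y_1,\dots,Y_p$ such that $U_i$ realizes
$(D,Y_i)$ for every $i$.
\end{lemma}
\begin{proof}
Take a realization by $U$. By (R3), a forest edge with both ends in $U$ is an
edge of $G$, so its ends lie in the same $U_i$. In particular, each open gap is
filled from a single $U_i$. Let $Y_i$ be the set of gaps filled from $U_i$.
Delete the new nodes outside $U_i$, and turn the other vertices of
$U\setminus U_i$ back into blanks. The children of a deleted node are new nodes
from the same set $U_j$, so they are deleted too. Hence the remaining nodes
keep their ancestors. Every edge of the forest or of $G$ with an end in $U_i$
has its other end in $U_i\cup A$. So (R1)--(R3) are inherited, and we have a
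realization of $(D,Y_i)$ by $U_i$.

Conversely, take realizations of all states $(D,Y_i)$ and identify their copies
of $D$. Every open blank of $(D,Y)$ is filled exactly once, and depths and
ancestors are preserved. This gives (R1) and (R2). In the $j$-th realization,
new nodes have their parents in $A\cup U_j$. Consequently, every forest edge
with an end in $U_i$ occurs with the same two ends in the $i$-th realization.
This gives (R3).
\end{proof}

\begin{definition}
Let $(D,Y)$ be a state on $A$ and let $v\notin A$. A \emph{placement} of $v$ is
a state $(D^+,Y^+)$ on $A\cup\{v\}$, where $D^+$ arises from $D$ by
\begin{enumerate}[label=(\roman*),nosep]
\item writing $v$ into an open blank, or
\item adding a downward path of zero or more new blanks followed by $v$, whose
first node is a new root, a child of a vertex of $A$, or a child of an open
blank.
\end{enumerate}
The closed gaps of $D$ are gaps of $D^+$, and $Y^+$ consists of all other gaps
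of $D^+$. The placement is \emph{legal} if $v$ is comparable in $D^+$ to every
vertex of $N(\{v\})\cap A$, and every edge of $D^+$ between $v$ and $A$ whose
lower end is not in $S$ is an edge of $G$.
\end{definition}

\begin{lemma}\label{lem:place}
Let $v\in U$. Then $U$ realizes $(D,Y)$ if and only if $U\setminus\{v\}$
realizes some legal placement $(D^+,Y^+)$ of $v$.
\end{lemma}
\begin{proof}
Take a realization of $(D,Y)$. If $v$ fills an open blank, use (i). Otherwise
the ancestors of $v$ that are new nodes form a path ending in $v$. Its first
node is not a child of a closed blank, so we can add this path by (ii). In both
cases the placement is legal by (R2) and (R3), and the same forest is a
realization of $(D^+,Y^+)$ by $U\setminus\{v\}$.

Conversely, a realization of $(D^+,Y^+)$ by $U\setminus\{v\}$ arises from $D$
by filling all open blanks and adding new nodes. It satisfies (R1), and it
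satisfies (R2) and (R3) for all edges with an end in $U\setminus\{v\}$.
Legality gives these conditions for the edges between $v$ and $A$. Finally,
neither (i) nor (ii) joins $v$ to a closed blank. So this forest is a
realization of $(D,Y)$ by $U$.
\end{proof}

\begin{observation}\label{obs:count}
Let $|A|\le d$ and $\lambda=(k+1)(dk+1)$. A state on $A$ admits at most
$\lambda$ placements of a given vertex. Every sketch on $A$, with all gaps
open, arises from the empty state by placing the vertices of $A$ in a fixed
order, with legality ignored. In particular, there are at most $\lambda^{|A|}$
sketches on $A$.
\end{observation}
\begin{proof}
There are at most $dk$ placements of type (i) and at most $(dk+1)k$ of type
(ii). For the second statement, the sketch after $i$ steps is obtained by
keeping the ancestors of the first $i$ vertices and turning all later vertices
among them into blanks.
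\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compress}]
Let $S=N(C)$. A realization by $C$ of a state on $S$ with all gaps open is a
relaxed solution for $C$. Every relaxed solution is of this form: keep the
ancestors of $S$ and turn the vertices of $C$ among them into blanks.

\medskip\noindent\emph{The algorithm.}
For $v\in C$, let $U_v$ be its set of descendants in $F$, and let $A_v$ consist
of $S$ and its proper ancestors in $F$. Then $N(U_v)\subseteq A_v$ and
$|A_v|<d$. We use two mutually recursive procedures.
\begin{description}
\item[$\Place(v,D,Y)$] decides whether $U_v$ realizes the state $(D,Y)$ on
$A_v$. For every legal placement $(D^+,Y^+)$ of $v$, it calls
$\Split(v_1,\dots,v_p;D^+,Y^+)$, where $v_1,\dots,v_p$ are the children of $v$
in $F$. It accepts if one of these calls accepts.
\item[$\Split(v_1,\dots,v_p;D,Y)$] decides whether
$U_{v_1}\cup\dots\cup U_{v_p}$ realizes $(D,Y)$. It goes through all partitions
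$\mathcal P$ of $Y$ into nonempty blocks; the empty set has one such partition.
For each $\mathcal P$, it calls $\Place(v_i,D,Z)$ for all $i$ and all
$Z\in\mathcal P\cup\{\emptyset\}$. It forms the bipartite graph in which an
index $i$ is adjacent to a block $Z$ if the corresponding call accepted. Call
$i$ \emph{needy} if $\Place(v_i,D,\emptyset)$ rejected. The procedure accepts
if some matching covers all blocks and all needy indices. Otherwise it discards
the answers and moves on to the next partition, rejecting if none is left.
\end{description}
Such a pair of a partition and a matching is the same thing as a choice of
$Y_1,\dots,Y_p$ in Lemma~\ref{lem:split}. So both procedures are correct by
Lemmas~\ref{lem:split} and~\ref{lem:place} and induction on $F$. At the top
level we enumerate the sketches on $S$ as in Observation~\ref{obs:count}. For
each of them we call $\Split$ on the roots of $F$, with all gaps open.

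To test for the matching, first find one that covers the needy indices, if
possible. Then extend it to a maximum matching by augmenting paths, which never
uncover a vertex. There are at most $d$ blocks, so this takes
$d^{\Oh(1)}(p+1)$ time and $\Oh(d(p+1))$ space.

\medskip\noindent\emph{Running time.}
Say that a call $\Place(v_i,D,Z)$ made by $\Split(v_1,\dots,v_p;D,Y)$ has
\emph{loss} $j=|Y\setminus Z|$. For given $i$ and $Z$, this call is made at
most once for each partition of $Y\setminus Z$; this is also true for
$Z=\emptyset$. A set of size $j$ has at most $j!$ partitions. Hence one
execution of $\Split$ makes at most
\begin{equation}\label{eq:loss}
\binom{|Y|}{j}\,j!\le d^{\,j}
\end{equation}
calls of loss $j$ at any given vertex $v_i$.

Fix a vertex $v$ of depth $\ell$ in $F$. A call of $\Place$ at $v$ is
determined by the chain of choices leading to it. These are the initial sketch,
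$\ell-1$ placements, and $\ell$ calls made by $\Split$, with losses
$j_1,\dots,j_\ell$, say. The number of closed gaps is not changed by a
placement, and a call of loss $j$ increases it by $j$. Every sketch has at most
$d$ gaps, so
\[
j_1+\dots+j_\ell\le d .
\]
There are at most $\binom{d+\ell}{\ell}\le4^d$ such sequences of losses. By
\eqref{eq:loss} and Observation~\ref{obs:count}, each of them accounts for at
most $\lambda^{|S|+\ell-1}d^{\,j_1+\dots+j_\ell}\le(\lambda d)^d$ chains.
Therefore $\Place$ is called at most $(4\lambda d)^d$ times at $v$.

If $v$ has $p$ children, then the work of one such call and of the executions
of $\Split$ that it starts, excluding deeper calls, is at most
$\lambda d^d(d+k)^{\Oh(1)}(1+p+\deg_G(v))$. The top-level executions of
$\Split$ themselves take at most $(\lambda d)^d(d+k)^{\Oh(1)}|C|$ time. Summing
over $v$, we obtain a total of $(d+k)^{\Oh(d)}\cdot\|C\|$.

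\medskip\noindent\emph{Space.}
We store a single sketch, of size $\Oh(dk)$, and undo each placement after use.
A gap is represented by its top node. A pending call at a vertex with $p$
children stores its placement, its open gaps, its current partition, and its
bipartite graph, in $\Oh(d(p+1))$ words. The pending calls follow a root path
of $F$, so they use $\Oh(d|C|)$ words together.

\medskip\noindent\emph{Computing the depths.}
Start from an accepting top-level call and the sets $Y_i$ that it found, and
traverse $F$ depth-first. We reach each vertex $v$ with a state that $U_v$
realizes. Run $\Place$ on this state once more to obtain a successful placement
$(D^+,Y^+)$ and sets $Y_1,\dots,Y_p$. Record the depth of $v$ in $D^+$, and
continue at each child $v_i$ with $(D^+,Y_i)$. The constructions in
Lemmas~\ref{lem:split} and~\ref{lem:place} do not change the depth of a placed
vertex, so the recorded depths belong to a single relaxed solution. The count
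of calls above applies to each of these runs, and every vertex takes part in at
most $d$ of them. So the time and space bounds still hold.
\end{proof}

\section{A refined bound for \MinH on graphs of small treewidth}\label{sec:tw}

The proof of Theorem~\ref{thm:tw} is essentially the dynamic program
of~\cite{JLNS}, with the width and the height counted separately. We phrase it
in the terms of Section~\ref{sec:space}, with $S=\emptyset$. One more
recurrence is needed.

\begin{lemma}\label{lem:drop}
Let $(D,Y)$ be a state on $A$ and let $a\in A\setminus N(U)$. Let $D^-$ be the
sketch on $A\setminus\{a\}$ obtained by keeping only the ancestors of
$A\setminus\{a\}$, and turning $a$ into a blank if it is kept. Then $U$
realizes $(D,Y)$ if and only if no open gap is adjacent to $a$ in $D$ and $U$
realizes $(D^-,Y)$.
\end{lemma}
\begin{proof}
By (R3), a realization of $(D,Y)$ has no forest edge between $a$ and $U$. So we
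may assume that no open gap is adjacent to $a$. Then all neighbors in $D$ of an
open gap lie in $A\setminus\{a\}$, and each node of the gap has one of them as
a descendant. Hence the gaps in $Y$ are gaps of $D^-$, and every discarded node
is $a$ or a closed blank. In a realization of either state, no forest edge
joins $U$ to the node of $a$ or to a closed blank of $D$. Discarding or
restoring these nodes and the name of $a$ thus affects no forest edge at $U$.
It turns a realization of one state into a realization of the other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
Reject if $m\ge kn$. Given $w$, Korhonen's algorithm~\cite{Korhonen} takes
$2^{\Oh(w)}\cdot n$ time and either finds a tree decomposition of width at most
$2w+1$ or reports that $\tw(G)>w$. Run it for $w=1,\dots,k$ until it succeeds.
If it never does, reject, which is correct by (F2). Otherwise
$w\le\min\{k,\tw(G)\}$, and we convert the result into a nice tree
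decomposition of the same width with $\Oh(wn)$ nodes~\cite{book}.

For a node with bag $A$, let $U$ be the set of vertices outside $A$ that occur
in bags below it. Then $N(U)\subseteq A$. We compute bottom-up all states on
$A$ that $U$ realizes. At a leaf, this is the empty state. At forget,
introduce, and join nodes we use Lemmas~\ref{lem:place}, \ref{lem:drop},
and~\ref{lem:split}, respectively. At the root, the realizations of the empty
state are the DFS trees of $G$ of height at most $k$.

By Observation~\ref{obs:count} and $w\le k$, each node has $k^{\Oh(w)}$ states.
Each is evaluated with $k^{\Oh(w)}$ work, and the adjacency list of a vertex is
read only at the node that forgets it. The total time is $k^{\Oh(w)}\cdot n$.
\end{proof}

\section{Conclusion}

We showed that DFS trees of height at most $k$ can be found deterministically
in $2^{\Oh(k\log k)}\cdot n$ time and $\Oh(kn)$ space. Unless $\FPT=\Wone$, the
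exponent $k\log k$ cannot be improved by more than a constant factor. The lower
bound tolerates a quadratic gap in the height, and we do not know whether it
extends to larger gaps.

\begin{question}
Given a graph with $\mh(G)\le k$, can a DFS tree of height $\Oh(k^2)$, or at
least $k^{\Oh(1)}$, be found in $2^{\Oh(k)}\cdot n^{\Oh(1)}$ time?
\end{question}

We also showed that \Dual is $\Wone$-hard. Our results do not decide whether it
is solvable in polynomial time for every fixed $k$. In particular, they leave
open the case $k=2$, which is Conjecture~1 of~\cite{JLNS}.

\end{document}
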